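# Critical existence, uniqueness and breakdown for the Pitaevskii model of superfluidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Pitaevskii's Navier–Stokes–Schrödinger system in a smooth bounded domain of $\mathbb R^3$. We construct solutions for scale-critical data $\psi_0\in B^{3/2}_{2,1}$, $u_0\in H^{1/2}$, with a density that is only bounded above and below. They are global for small data, and unique among all finite-energy weak solutions. The regularity of $\psi_0$ is sharp in the $L^2$-based Besov scale: for generic $\psi_0\in B^{3/2}_{2,q}$ with $1<q<\infty$, and $u_0=0$, no weak solution with nonnegative density exists on any time interval. Global weak solutions can fail to exist even for smooth data.

## 1. Introduction

### 1.1 The model

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain and $\Lambda,\mu,\nu>0$. Put
$$Q(\psi)=\mu|\psi|^2\psi,\qquad h(\psi)=-\tfrac12\Delta\psi+Q(\psi),\qquad P(u,\psi)=iu\cdot\nabla\psi+\tfrac12|u|^2\psi,$$
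$$b=h(\psi)+P(u,\psi),\qquad S=2\Lambda\operatorname{Re}(\bar\psi b),\qquad F=-2\Lambda\operatorname{Im}(\nabla\bar\psi\,b).$$
Thus $b$ is the coupling term $B\psi$ of [JT1]. With gradient terms absorbed into the pressure, the model is
$$\begin{aligned}
&\psi_t=-ih(\psi)-\Lambda b,\qquad \rho_t+\operatorname{div}(\rho u)=S,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)-\nu\Delta u+\nabla p=F,\qquad \operatorname{div}u=0,
\end{aligned}\tag{1}$$
with $\psi=0$ and $u=0$ on $\partial\Omega$. Its energy is
$$E=\tfrac12\int\rho|u|^2+H(\psi),\qquad H(\psi)=\tfrac12\int\big(|\nabla\psi|^2+\mu|\psi|^4\big).$$

### 1.2 Previous results

All of the following assume $0<m\le\rho_0\le M$.

* Jayanti and Trivisa [JT1] state local existence in $\Omega$, with the energy equality, for $\psi_0\in H_0^{5/2+\delta}$ and solenoidal $u_0\in H_0^{3/2+\delta}$.
* In [JT2] they prove uniqueness at the level $(\psi,u)\in C_t(H^2\times H^1)\cap L^2_t(H^3\times H^2)$, provided one solution also has $\rho\in L^2_tW^{1,3}$ and $u_t\in L^2_tL^3$. They formulate weak–strong uniqueness at the energy level as a conjecture, and note that their method fails even when the strong solution is smooth. They also leave open the existence of global weak solutions.
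* Jang, Jayanti and Kukavica prove small-data global existence on $\mathbb T^2$ [JJK1] and $\mathbb T^3$ [JJK2], with an added drag term and power nonlinearities. The assumption $(\psi_0,u_0)\in H^2\times H^1$ of [JJK2] is, to my knowledge, the weakest treated in three dimensions. Uniqueness is left open there.

For $\psi=0$, (1) is the inhomogeneous Navier–Stokes system. Its critical theory on $\mathbb R^3$ with bounded density is due to Zhang [Z], Danchin–Wang [DW] and Hao–Shao–Wei–Zhang [HSWZ].

### 1.3 Notation and definitions

We write $|f|_p$ for the $L^p(\Omega)$ norm and $\|f\|_k$ for the $H^k(\Omega)$ norm. The pairing $(f,g)=\operatorname{Re}\int\bar f g$ is extended by duality. We abbreviate $L^p(0,T;X)$ to $L^pX$.

Let $L=-\Delta$ be the Dirichlet Laplacian, $\mathbb P$ the Leray projector, $A$ the Stokes operator, and $V=D(A^{1/2})$. With $\Pi_j=\mathbf 1_{[4^j,4^{j+1})}(L)$, $j\in\mathbb Z$, define
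$$\|f\|_{\mathcal B^s_q}=\big\|(2^{js}|\Pi_jf|_2)_j\big\|_{\ell^q},\qquad \mathcal B=\mathcal B^{3/2}_1 .$$
By real interpolation, $\mathcal B^s_q=B^s_{2,q}(\Omega)\cap H^1_0$ for $1<s<2$. In particular $\mathcal B$ contains $H^s\cap H_0^1$ for every $s>3/2$. The space $D(A^{1/4})\subset L^3$ is the Fujita–Kato space of $H^{1/2}$ velocities.

Both $\mathcal B$ and $D(A^{1/4})$ are critical for the scaling $(\psi,u,\rho)\mapsto(\psi,\lambda u,\rho)(\lambda^2t,\lambda x)$, which preserves (1) up to the value of $\mu$.

**Definition.** A *weak solution* on $[0,T]$ is a triple with
$$\psi\in C_w([0,T];H^1_0),\quad u\in L^2V,\quad 0\le\rho\in C_w([0,T];L^2),\quad \sqrt\rho\,u\in L^\infty L^2,\quad b\in L^2L^2$$
that has the following properties.

* The equation for $\psi$ holds in distributions, and $\psi(0)=\psi_0$.
* For all $t$ and all $\Theta\in C^1([0,T]\times\bar\Omega)$,
$$\int\rho\Theta(t)-\int\rho_0\Theta(0)=\int_0^t\!\!\int\rho(\Theta_t+u\cdot\nabla\Theta)+S\Theta .$$
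* For a.e. $t$ and all solenoidal $\Phi\in C^1([0,T]\times\bar\Omega)$ vanishing on $\partial\Omega$,
$$\int\rho u\cdot\Phi(t)-\int\rho_0u_0\cdot\Phi(0)=\int_0^t\!\!\int\rho u\cdot(\Phi_t+u\cdot\nabla\Phi)-\nu\nabla u:\nabla\Phi+F\cdot\Phi .$$
* For a.e. $t$, with $E(0)$ the energy of the data,
$$E(t)+\int_0^t\big(\nu|\nabla u|_2^2+2\Lambda|b|_2^2\big)\le E(0).\tag{2}$$

The density of a weak solution may vanish and may be unbounded.

For a function $y\ge0$ on $(0,T)$ set $\langle y\rangle_\gamma=\|t^\gamma y\|_{L^\infty}+\|t^{\gamma-1/2}y\|_{L^2}$. Then $\langle y_1y_2\rangle_{\gamma_1+\gamma_2}\le\langle y_1\rangle_{\gamma_1}\langle y_2\rangle_{\gamma_2}$. Taking $\mathcal A=L$ for scalars and $\mathcal A=A$ for velocities, define
$$\|z\|_X=\big\langle|\mathcal A^{1/2}z|_2\big\rangle_{1/4}+\big\langle|\mathcal Az|_2+|z_t|_2\big\rangle_{3/4}+\|t^{3/4}\mathcal A^{1/2}z_t\|_{L^2L^2},$$
$$\mathcal N(\psi,u)=\|L^{1/2}\psi\|_X+\|u\|_X+\|\Delta\psi\|_{L^1L^\infty}.$$
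A *strong solution* is a weak solution with equality in (2) for every $t$, and with
$$\psi\in C([0,T];\mathcal B),\quad u\in C([0,T];D(A^{1/4})),\quad \rho,\,1/\rho\in L^\infty L^\infty,\quad\mathcal N(\psi,u)<\infty .$$

### 1.4 New results

**Theorem 1 (critical existence).** Let $\psi_0\in\mathcal B$, $u_0\in D(A^{1/4})$ and $0<m\le\rho_0\le M$. Then there is a strong solution on some interval $[0,T]$, $T>0$, with $m/2\le\rho\le M+m/2$ and $\rho\in C([0,T];L^2)$.

There is $c=c(\Omega,\Lambda,\mu,\nu,m,M)>0$ such that, if $\|\psi_0\|_{\mathcal B}+|A^{1/4}u_0|_2\le c$, the solution is global, with the same density bounds.

**Theorem 2 (uniqueness in the energy class).** A strong solution on $[0,T]$ coincides with every weak solution on $[0,T]$ that has the same data.

**Theorem 3 (sharpness and breakdown).** Fix $0\le\rho_0\in L^\infty$, for example $\rho_0\equiv1$, and let $u_0=0$. Let $\mathcal X$ be either $\mathcal B^{3/2}_q$ with $1<q<\infty$, or $H^s\cap H^1_0$ with $1\le s\le3/2$.

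1. The set of $\psi_0\in\mathcal X$ for which a weak solution exists on some interval $[0,T]$, $T>0$, is meagre in $\mathcal X$.
2. For all $T,\varepsilon>0$ there is $\psi_0\in C_c^\infty(\Omega)$ with $\|\psi_0\|_{\mathcal X}<\varepsilon$ for which no weak solution exists on $[0,T]$.

Theorem 1 needs more than one derivative less than [JT1], and half a derivative less than [JJK2], on both $\psi_0$ and $u_0$.

Theorem 2 is a weak–strong uniqueness theorem of the kind conjectured in [JT2], for a larger class of weak solutions. Our strong class differs from the one proposed there: it asks more of $\psi$, but no derivative of $\rho$.

Theorem 3(2) answers the question of global weak solutions for general data in the negative. No optimality is claimed for the velocity space.

Section 7 transfers local existence and uniqueness to $\mathbb T^3$, and proves that the solutions of [JJK2] are unique in the cubic case.

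**Boundary conditions.** In [JT1], normal derivatives of $\psi$ and $u$ are also required to vanish on $\partial\Omega$. Section 8 shows that these extra conditions force $\psi\equiv0$. That part of the statement in [JT1] must therefore be dropped, and we impose only Dirichlet conditions.

**Borrowed ideas.** We use time-weighted estimates as in [PZZ], and dyadic splitting of the linear momentum equation as in [Z]. The observation that $t^{1/2}\nabla u\in L^2L^\infty$ suffices to compare densities is from [HSWZ]. The relative energy method goes back to [D].

## 2. Preliminary estimates

We use standard Sobolev inequalities and elliptic and Stokes regularity [G]. We also use the DiPerna–Lions theory [DL] in the following form, which reduces to the whole-space statement on extending by zero.

**Transport lemma.** Let $u\in L^2V$ and consider $\sigma_t+\operatorname{div}(\sigma u)=f$, in the weak form above. If $\sigma_0\in L^2$ and $f\in L^1L^2$, there is a solution in $C([0,T];L^2)$. If $f\in L^1L^1$, every solution in $C_w([0,T];L^2)$ is renormalized, and hence
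$$|\sigma(t)|_p\le|\sigma_0|_p+\int_0^t|f|_p,\qquad 1\le p\le\infty .$$

In particular, solutions are unique. Subtracting a constant shows that $m\le\sigma_0\le M$ and $\|f\|_{L^1L^\infty}\le m/2$ imply $m/2\le\sigma\le M+m/2$.

Set $a=(\Lambda+i)/2$, $D_u=\nabla-iu$ and $g=u\cdot\nabla u$. For regular solutions, the equations for $\psi$ and $u$ read
$$\psi_t+aL\psi=N:=-\Lambda P-2aQ,$$
$$\rho(u_t+g)-\nu\Delta u+\nabla p=G:=F-Su=-2\Lambda\operatorname{Im}(\overline{D_u\psi}\,b).$$
Directly from the definitions, every real vector field $v$ satisfies
$$\int\big(F\cdot v-\tfrac12S|v|^2\big)=-2\Lambda\,(P(v,\psi),b).\tag{3}$$

### 2.1 Products

Write $[f]=\|f\|_1^{1/2}\|f\|_2^{1/2}$.

**Lemma 4.**

1. $|f|_\infty+|\nabla f|_3$ is bounded by $C[f]$ and by $C\|f\|_{\mathcal B}$. Also $\|f_1f_2\|_1\lesssim(|f_1|_\infty+|\nabla f_1|_3)\|f_2\|_1$.
2. $[f_1f_2]\lesssim[f_1][f_2]$.
3. $\|f\|_{\mathcal B}\lesssim[f]$ for $f\in D(L)$, and $\|f_1f_2\|_{\mathcal B}\lesssim[f_1]\|f_2\|_{\mathcal B}$ for $f_1\in H^2$, $f_2\in\mathcal B$.

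*Proof.* Part 1 follows from the inequalities of Agmon, Sobolev and Hölder, together with $[\Pi_jf]\lesssim2^{3j/2}|\Pi_jf|_2$.

Part 1 gives $\|f_1f_2\|_2\lesssim[f_1]\|f_2\|_2+[f_2]\|f_1\|_2$. Multiply the first term by the bound $\|f_1f_2\|_1\lesssim[f_1]\|f_2\|_1$, and the second by the symmetric bound. This proves part 2.

The first claim of part 3 follows by summing
$$2^{3j/2}|\Pi_jf|_2\le\min\big(2^{j/2}|L^{1/2}f|_2,\ 2^{-j/2}|Lf|_2\big).$$
For the second, apply the first claim and part 2 to $f_1\Pi_jf_2\in D(L)$, and sum over $j$. ∎

For a pair $(\psi,u)$, define the following functions of time:
$$n_j=\|u\|_j+\|\psi\|_{j+1}\ \ (j=1,2),\qquad d_j=\|u_t\|_j+\|\psi_t\|_{j+1}\ \ (j=0,1),\qquad k=\sqrt{n_1n_2}+n_1^2 .$$
With $\mathcal N=\mathcal N(\psi,u)$,
$$\langle n_1\rangle_{1/4}+\langle n_2+d_0\rangle_{3/4}+\|t^{3/4}d_1\|_{L^2}\lesssim\mathcal N,\qquad\langle k\rangle_{1/2}\lesssim\mathcal N+\mathcal N^2.\tag{4}$$

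**Lemma 5.** Suppose $\mathcal N(\psi,u)<\infty$ and $\|\psi\|_{L^\infty\mathcal B}\le R$. For a.e. $t$, with constants depending on $R$,
$$\|N\|_{\mathcal B}\lesssim k^2,\qquad\|N\|_1\lesssim kn_1,\qquad|N_t|_2\lesssim kd_0,\tag{5}$$
$$|b|_3+|S|_3\lesssim k,\qquad|S|_\infty\lesssim|\Delta\psi|_\infty+k^2,\tag{6}$$
$$|G|_2+|g|_2\lesssim kn_1,\quad|G|_6+\|g\|_1\lesssim k(n_2+kn_1),\quad|G_t|_2+|g_t|_2\lesssim k(d_1+kd_0).\tag{7}$$

*Proof.* We have $[u]+[\psi]+[\nabla\psi]\lesssim k$. Let $f$ be any of $u\cdot\nabla\psi$, $|u|^2\psi$, $|\psi|^2\psi$. Each lies in $D(L)$.

Lemma 4 gives $\|f\|_{\mathcal B}\lesssim k^2$ and $\|f\|_1\lesssim kn_1$; in the cubic terms, one factor $\psi$ is measured in $\mathcal B$. Hölder's inequality gives $|f|_3\lesssim n_1^2\le k$ and
$$|f_t|_2\lesssim(|\nabla\psi|_\infty+|u|_\infty)|u_t|_2+|u|_\infty|\nabla\psi_t|_2+(|u|_6^2+|\psi|_6^2)|\psi_t|_6\lesssim kd_0 .$$
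This proves (5) and (6). It also gives $|b|_6\lesssim n_2+kn_1$ and $|b_t|_2\lesssim d_1+kd_0$.

Next, $|D_u\psi|_6\lesssim n_1$, $|D_u\psi|_\infty\lesssim k$ and $|(D_u\psi)_t|_6\lesssim d_1+kd_0$. Hölder's inequality now gives the bounds on $G$. The bounds on $g$ follow from $|u|_\infty+|\nabla u|_3\lesssim k$. ∎

### 2.2 The linear problems

Define
$$\|f\|_Y=\langle|f|_2\rangle_{3/4}+\|t^{3/4}f_t\|_{L^1L^2+L^2H^{-1}},$$
$$\omega_T(z_0)=\inf_{z_0=z'+z''}\big(|\mathcal A^{1/4}z'|_2+T^{1/4}|\mathcal A^{1/2}z''|_2\big).$$
For $z_0\in D(\mathcal A^{1/4})$ we have $\omega_T(z_0)\le|\mathcal A^{1/4}z_0|_2$, and $\omega_T(z_0)\to0$ as $T\to0$.

**Lemma 6.** Suppose $m/2\le\rho\le2M$ and $\rho_t+\operatorname{div}(\rho v)=S$, where $\lambda=|v|_\infty^2+|S|_\infty$ satisfies $\int_0^T\lambda\le1$. Let $z_0\in D(\mathcal A^{1/4})$ and $\|f\|_Y<\infty$. Then each of the problems
$$\mathbb P(\rho z_t)+\nu Az=\mathbb Pf,\qquad\qquad z_t+aLz=f,$$
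with $z(0)=z_0$, has a unique solution with $\|z\|_X<\infty$. Moreover
$$\|z\|_X\le C\big(\omega_T(z_0)+\|f\|_Y\big),$$
where $C$ depends only on $\Omega,\Lambda,\nu,m,M$.

*Proof.* Consider the Galerkin approximation of the first problem by eigenfunctions of $A$. Its mass matrix is positive definite and absolutely continuous in time. For $y\in V$,
$$|(\rho_t,|y|^2)|=\Big|\int\rho v\cdot\nabla|y|^2+S|y|^2\Big|\le\nu|A^{1/2}y|_2^2+C\lambda|y|_2^2 .$$
Testing with $\mathcal Az$ gives $|\mathcal Az|_2\lesssim|z_t|_2+|f|_2$. Now test with $z$ and with $z_t$, and test the time-differentiated equation with $z_t$:
$$\tfrac d{dt}|\sqrt\rho z|_2^2+c|\mathcal A^{1/2}z|_2^2\le C\lambda|z|_2^2+2(f,z),\tag{8}$$
$$\tfrac d{dt}|\mathcal A^{1/2}z|_2^2+c\big(|z_t|_2^2+|\mathcal Az|_2^2\big)\le C|f|_2^2,\tag{9}$$
$$\tfrac d{dt}|\sqrt\rho z_t|_2^2+c|\mathcal A^{1/2}z_t|_2^2\le C\lambda|z_t|_2^2+2(f_t,z_t).\tag{10}$$
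Since $\operatorname{Re}a>0$, the second problem satisfies the same inequalities with $\rho=1$; for (9), test with $Lz$. We treat both problems together.

Let $I_j=(4^{-j-1},4^{-j}]\cap(0,T)$ and $z_{0,j}=\mathbf 1_{[4^j,4^{j+1})}(\mathcal A)z_0$. Let $z^j$ be the solution with data $z_{0,j}$ and force $f\mathbf 1_{I_j}$, so that $z=\sum_jz^j$. Put
$$c_j=2^{j/2}|z_{0,j}|_2+\|t^{1/4}f\|_{L^2(I_j;L^2)}.$$
By (8) and (9),
$$\|\mathcal A^{1/2}z^j\|_{L^2L^2}\lesssim2^{-j/2}c_j,\qquad\|\mathcal A^{1/2}z^j\|_{L^\infty L^2}\lesssim2^{j/2}c_j .$$
Hence $\|t^{-1/4}\mathcal A^{1/2}z^j\|_{L^2(I_l;L^2)}\lesssim2^{-|j-l|/2}c_j$. Young's inequality for sequences gives
$$\|t^{-1/4}\mathcal A^{1/2}z\|_{L^2L^2}\lesssim|\mathcal A^{1/4}z_0|_2+\|t^{1/4}f\|_{L^2L^2}.$$
When $f=0$, (9) also bounds the left side by $CT^{1/4}|\mathcal A^{1/2}z_0|_2$. By linearity we may therefore replace $|\mathcal A^{1/4}z_0|_2$ by $\omega_T(z_0)$.

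Multiplying (9) by $t^{1/2}$ and integrating now controls $t^{1/4}\mathcal A^{1/2}z$ in $L^\infty L^2$, and $t^{1/4}z_t$, $t^{1/4}\mathcal Az$ in $L^2L^2$. In particular $t^{3/2}|z_t|_2^2\to0$ along some sequence $t_n\to0$.

Multiply (10) by $t^{3/2}$, integrate from $t_n$, and apply Gronwall's lemma. This controls $t^{3/4}z_t$ in $L^\infty L^2\cap L^2H^1$, and then $t^{3/4}\mathcal Az$ in $L^\infty L^2$.

All bounds pass to the Galerkin limit. For uniqueness, apply (8) to the difference of two solutions on $[\tau,T]$ and let $\tau\to0$. ∎

## 3. Proof of Theorem 1

Fix $R\ge\|\psi_0\|_{\mathcal B}+1$. For $0<\varepsilon\le1$ let
$$\mathcal K=\{(\phi,v):\ \mathcal N(\phi,v)\le\varepsilon,\ \|\phi\|_{L^\infty\mathcal B}\le R\}.$$
This set is nonempty and convex. It is closed in $L^2L^2$ by lower semicontinuity and Fatou's lemma. It is bounded in $L^2H^1\cap W^{1,1}(0,T;L^2)$, so it is compact in $L^2L^2$ by the Aubin–Lions–Simon lemma.

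**The map.** Given $(\phi,v)\in\mathcal K$, compute $N,S,G,g$ from $(\phi,v)$. Solve, with the given initial data,
$$\rho_t+\operatorname{div}(\rho v)=S,\qquad\psi_t+aL\psi=N,\qquad\mathbb P(\rho u_t)+\nu Au=\mathbb P(G-\rho g).\tag{11}$$
By (4) and (6), $\int_0^T(|v|_\infty^2+|S|_\infty)\le C_R\varepsilon$. We require $C_R\varepsilon\le\min(1,m/2)$. Then $m/2\le\rho\le M+m/2$, and Lemma 6 applies.

The continuity equation gives
$$(\rho g)_t=\rho g_t+Sg+\rho v\cdot\nabla g-\partial_j(\rho v_jg).$$
By Lemma 5, the $L^2$ norms of $G_t$ and of the first three terms are bounded by a constant times
$$k(d_1+kd_0)+|S|_\infty kn_1+k^2(n_2+kn_1).$$
By (4), this expression times $t^{3/4}$ has $L^1(0,T)$ norm at most $C_R\varepsilon^2$. The last term has $H^{-1}$ norm at most $Ck^2n_1$, and $\|t^{3/4}k^2n_1\|_{L^2}\lesssim\varepsilon^3$. Together with (5) and (7), this gives
$$\|G-\rho g\|_Y+\|L^{1/2}N\|_Y+\|N\|_{L^1\mathcal B}\le C_R\varepsilon^2 .$$

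Duhamel's formula gives
$$|\Pi_j\psi(t)|_2\le e^{-\Lambda4^jt/2}|\Pi_j\psi_0|_2+\int_0^te^{-\Lambda4^j(t-s)/2}|\Pi_jN|_2\,ds,$$
and $|\Delta\Pi_j\psi|_\infty\lesssim2^{7j/2}|\Pi_j\psi|_2$. Sum over $j$, and apply Lemma 6 to $u$ and $L^{1/2}\psi$. We obtain $\psi\in C([0,T];\mathcal B)$ and
$$\|\psi\|_{L^\infty\mathcal B}\le\|\psi_0\|_{\mathcal B}+C_R\varepsilon^2,\qquad\mathcal N(\psi,u)\le C\gamma_T+C_R\varepsilon^2,$$
where
$$\gamma_T=\omega_T(u_0)+\omega_T(L^{1/2}\psi_0)+\sum_j\min(1,4^jT)\,2^{3j/2}|\Pi_j\psi_0|_2 .$$
The constants do not depend on $T$. Fix $\varepsilon$ so that also $C_R\varepsilon\le1/2$. Then $(\phi,v)\mapsto(\psi,u)$ maps $\mathcal K$ into itself whenever $C\gamma_T\le\varepsilon/2$.

This condition holds for small $T$, since $\gamma_T\to0$ as $T\to0$. For small data it holds for every $T$, with $R=2$, since $\gamma_T\lesssim\|\psi_0\|_{\mathcal B}+|A^{1/4}u_0|_2$.

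**Continuity of the map.** Let $(\phi^n,v^n)\to(\phi,v)$ in $\mathcal K$. By interpolation, the convergence holds in $C([\tau,T];H^2\times H^1)$ for each $\tau>0$. Hence $N^n,S^n,G^n,g^n$ converge in $C([\tau,T];L^{3/2})$.

We have $|S^n|_2+\|\rho^n_t\|_{-1}\lesssim t^{-1/2}$. So along a subsequence, $\rho^n$ converges weakly-$*$ in $L^\infty$ and strongly in $C([0,T];H^{-1})$, and the images $(\psi^n,u^n)$ converge in $\mathcal K$. Since $u^n_t$ converges weakly in $L^2(\tau,T;H^1_0)$, the product $\rho^nu^n_t$ passes to the limit in distributions. The initial values persist, because $\int_0^td_0\lesssim t^{1/4}$ uniformly on $\mathcal K$.

The limit therefore solves (11). By uniqueness for the linear problems, it is the image of $(\phi,v)$.

**Conclusion.** Schauder's theorem gives a fixed point, which solves (1). By spectral truncation,
$$|A^{1/4}u(t)|_2^2=|A^{1/4}u_0|_2^2+2\int_0^t(u_t,A^{1/2}u),$$
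since the integrand is dominated by $Cd_0n_1\in L^1(0,T)$. Thus $u$ is weakly continuous in $D(A^{1/4})$ with continuous norm, and so it is strongly continuous.

For $t>0$, the equations and (3) give
$$\tfrac d{dt}\tfrac12\int\rho|u|^2+\nu|\nabla u|_2^2=-2\Lambda(P,b),\qquad\tfrac d{dt}H(\psi)=2(h,\psi_t)=-2\Lambda(h,b).$$
Adding these, and using continuity at $t=0$, yields equality in (2).

For small data, the solutions obtained for different $T$ agree by Theorem 2, whose proof does not use Theorem 1. They define a global solution. ∎

## 4. A relative energy inequality

Let $(\psi,u,\rho)$ be a weak solution. Take any comparison pair
$$v\in H^1(0,T;V)\cap L^\infty D(A),\qquad\phi\in H^1(0,T;D(L))\cap L^\infty D(L^{3/2}).$$
A tilde marks a quantity computed from $(\phi,v)$. Put
$$w=u-v,\qquad\chi=\psi-\phi,\qquad\beta=b-\tilde b,\qquad\dot v=v_t+v\cdot\nabla v,$$
$$e=\phi_t+i\tilde h+\Lambda\tilde b,\qquad W=Q(\psi)-Q(\phi)-Q'(\phi)\chi .$$
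Note that $|W|\lesssim(|\phi|+|\psi|)|\chi|^2$. Since $H'(\phi)\chi=2(\tilde h,\chi)$ and the quartic part of $H$ is convex,
$$\mathcal E:=\tfrac12\int\rho|w|^2+H(\psi)-H(\phi)-2(\tilde h,\chi)\ \ge\ \tfrac12|\sqrt\rho\,w|_2^2+\tfrac12|\nabla\chi|_2^2 .$$

**Lemma 7.** For a.e. $t$,
$$\mathcal E(t)+\int_0^t\big(\nu|\nabla w|_2^2+2\Lambda|\beta|_2^2\big)\le Z(t):=\mathcal E(0)+\int_0^t|\mathcal R|,\tag{12}$$
where $\mathcal R\in L^1(0,T)$ is given by
$$\begin{aligned}
\mathcal R={}&\int(\nu\Delta v+\tilde G-\rho\dot v)\cdot w-\int\rho(w\cdot\nabla v)\cdot w+2\Lambda(P(v,\chi),\beta)\\
&-2\Lambda\big(\tilde b,\ iw\cdot D_v\chi+\tfrac12|w|^2\psi\big)+2(\phi_t,W)-2(e,h-\tilde h).
\end{aligned}$$

*Proof.* A weak solution has
$$\rho u\in L^2L^{3/2},\quad\rho u\otimes u\in L^1L^{6/5},\quad F\in L^2L^1,\quad S\in L^2L^{3/2},\quad h\in L^\infty H^{-1},\quad\psi_t\in L^2H^{-1}.$$
Spectral truncation of $v$ and dominated convergence show that $v$ and $|v|^2/2$ are admissible test functions. Also $\tilde h\in L^\infty H^1_0\cap H^1(0,T;L^2)$ and $\tilde b,\phi_t,e\in L^2H_0^1$. These facts justify the pairings and the product rule below, and show that $\mathcal R\in L^1$.

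Write $\mathcal E=E+E_1+E_2$, with
$$E_1=\int\rho\big(\tfrac12|v|^2-u\cdot v\big),\qquad E_2=-H(\phi)-2(\tilde h,\chi).$$
By the weak formulation and (3),
$$E_1'=-\int\rho w\cdot(\dot v+w\cdot\nabla v)+\nu(\nabla u,\nabla v)+2\Lambda(P(v,\psi),b).$$
The real-linear operator $h'(\phi)$ is symmetric, and $h'(\phi)\chi=h-\tilde h-W$. Therefore
$$\begin{aligned}
E_2'&=-2(\tilde h,\psi_t)-2(\phi_t,h-\tilde h)+2(\phi_t,W)\\
&=2\Lambda(\tilde h,b)+2\Lambda(\tilde b,h-\tilde h)-2(e,h-\tilde h)+2(\phi_t,W).
\end{aligned}$$
Here the dispersive terms cancel, because $(\tilde h,ih)+(i\tilde h,h)=0$ and $(i\tilde h,\tilde h)=0$.

Integrate these identities and add (2). We have $\tilde h+P(v,\psi)=\tilde b+P(v,\chi)$ and $h-\tilde h=\beta-P(u,\psi)+P(v,\phi)$. So the terms with the factor $2\Lambda$ combine as
$$-|b|_2^2+(\tilde h+P(v,\psi),b)+(\tilde b,h-\tilde h)=-|\beta|_2^2+(P(v,\chi),\beta)-\big(\tilde b,P(u,\psi)-P(v,\psi)\big).$$
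To finish, use the three identities
$$P(u,\psi)-P(v,\psi)=iw\cdot D_v\psi+\tfrac12|w|^2\psi,\qquad-2\Lambda(\tilde b,iw\cdot D_v\phi)=\int\tilde G\cdot w,$$
$$-|\nabla u|_2^2+(\nabla u,\nabla v)=-|\nabla w|_2^2+(\Delta v,w).\qquad∎$$

The terms containing the rough factor $b$ that obstruct the argument of [JT2, §3] have cancelled.

## 5. Proof of Theorem 2

Let $(\Psi,U,\varrho)$ be the strong solution and $(\psi,u,\rho)$ the weak one, with $0<m\le\rho_0\le M$. The functions $n_j,d_j,k$ refer to $(\Psi,U)$. Constants may depend on both solutions, but not on the parameters $T_0,\tau$ below.

We compare the weak solution with a time translate of the strong one. This avoids the singularity of the critical norms at $t=0$.

**Step 1: the strong solution.** Let $\dot U=U_t+U\cdot\nabla U$. By (4) and (7), $t^{1/4}|\dot U|_2$ and $t^{3/4}\|\dot U\|_1$ lie in $L^2(0,T)$. By the $L^6$ Stokes estimate and (7), so does $t^{3/4}\|U\|_{W^{2,6}}$. Since $|\nabla U|_\infty^2\lesssim\|U\|_2\|U\|_{W^{2,6}}$,
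$$K:=k+t^{1/2}|\nabla U|_\infty+t^{1/2}|\dot U|_3+t^{3/4}\|\dot U\|_1\in L^2(0,T).$$

If $\|z\|_X<\infty$, then $y=t^{1/2}|\mathcal A^{1/2}z|_2^2$ satisfies $y'\in L^1$ and $y/t\in L^1$, so $y(0+)=0$. Hence $t^{1/4}n_1\to0$ and $t^{1/2}k\to0$ as $t\to0$. It follows that
$$\varepsilon:=\|K\|_{L^2(0,2T_0)}+\|d_0\|_{L^1(0,2T_0)}+\|t^{1/4}n_1+t^{1/2}k\|_{L^\infty(0,2T_0)}\to0\quad\text{as }T_0\to0 .$$
Take $T_0\le\min(1,T/2)$ so small that $\varepsilon\le1$, and that the mass source of the strong solution has norm at most $m/2$ in $L^1(0,2T_0;L^\infty)$.

For $0<\tau<T_0$ set
$$\hat t=t+\tau,\qquad\delta=\tau^{1/4},\qquad(\phi,v,r)(t)=(\Psi,U,\varrho)(\hat t).$$
Lemma 7 applies on $[0,T_0]$ with $e=0$. The first term of $\mathcal R$ equals $-\int(\rho-r)\dot v\cdot w$. Moreover,
$$\mathcal E(0)\lesssim\Big(\int_0^\tau d_0\Big)^2\le2\tau^{1/2}\int_0^\tau t^{1/2}d_0^2=o(\delta^2)\quad\text{as }\tau\to0.\tag{13}$$
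From now on $n_1,d_0,k,K$ are evaluated at $\hat t$. Since $|v|_3$ and $\|\phi\|_{\mathcal B}$ are bounded, $|\tilde b|_2+|\tilde S|_2\lesssim n_1$.

Suppose that $Z(t_1)\le\delta^2$ for some $t_1\le T_0$. By (12) and Poincaré's inequality, on $(0,t_1)$,
$$\|\sqrt\rho\,w\|_{L^\infty L^2}+\|\chi\|_{L^\infty H^1}+\|w\|_{L^2H^1}+\|\beta\|_{L^2L^2}\lesssim\delta.\tag{14}$$
We will improve the bound on $Z(t_1)$. We use $\delta\le\hat t^{1/4}$ repeatedly.

**Step 2: splitting the density.** Write $\rho=\rho_1+\rho_2+\rho_3$. Each part is transported by $u$, with initial values $\rho_0,0,0$ and respective sources
$$\tilde S,\qquad2\Lambda\operatorname{Re}(\bar\phi\beta+\bar\chi\tilde b),\qquad2\Lambda\operatorname{Re}(\bar\chi\beta).$$
The first two parts exist by the transport lemma, and the third is defined by subtraction. That lemma, (6) and (14) give
$$\tfrac m2\le\rho_1\le M+\tfrac m2,\qquad|\rho_2|_2\lesssim\hat t^{1/2}\delta,\qquad|\rho_3|_{3/2}\lesssim\hat t^{1/2}\delta^2\le\hat t^{3/4}\delta.\tag{15}$$
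We have $|\rho_2|\le m/4+C|\rho_2|^{4/3}$. So the function $\pi=C|\rho_2|^{4/3}+|\rho_3|$ satisfies
$$\tfrac m4-\pi\le\rho\le M+m+\pi,\qquad|\pi|_{3/2}\lesssim\hat t .$$
By Hölder's inequality and $H^1\subset L^6$,
$$|w|_2\lesssim\delta+\hat t^{1/2}\|w\|_1,\qquad\int\rho|w|^2|\nabla v|^2\lesssim\big(|\nabla v|_3^2+\hat t|\nabla v|_\infty^2\big)\|w\|_1^2\lesssim K^2\|w\|_1^2.\tag{16}$$

**Step 3: comparing $\rho_1$ with $r$.** The difference $\sigma=\rho_1-r$ solves
$$\sigma_t+\operatorname{div}(\sigma v)=-\operatorname{div}(\rho_1w),\qquad\sigma(0)=\rho_0-\varrho(\tau).$$
Fix $t\le t_1$ and $\Theta\in C^\infty(\bar\Omega)$. Solve $\theta_s+v\cdot\nabla\theta=0$ backwards from $\theta(t)=\Theta$. The solution is Lipschitz, so it is an admissible test function.

By Cauchy–Schwarz,
$$\int_s^t|\nabla v|_\infty\le\varepsilon\sqrt{\log(\hat t/\hat s)}\le1+\tfrac14\log(\hat t/\hat s).$$
The flow of $v$ preserves measure. Hence $|\theta(s)|_2=|\Theta|_2$ and $|\nabla\theta(s)|_{3/2}\lesssim(\hat t/\hat s)^{1/4}|\nabla\Theta|_{3/2}$. Now
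$$\int\sigma(t)\Theta=\int\sigma(0)\theta(0)+\int_0^t\!\!\int\rho_1w\cdot\nabla\theta .$$
The equation for $\varrho$ on $[0,\tau]$ bounds the first term by $C(\tau|\nabla\theta(0)|_{3/2}+\tau^{3/4}|\Theta|_2)$. For the second, interpolation and (16) give
$$|w(s)|_3\lesssim\hat s^{-1/4}|w|_2+\hat s^{1/4}\|w\|_1\lesssim\hat s^{-1/4}\delta+\hat s^{1/4}\|w\|_1 .$$
Using (14), we conclude that
$$\Big|\int\sigma(t)\Theta\Big|\lesssim\delta\big(\hat t^{3/4}|\nabla\Theta|_{3/2}+\hat t^{1/2}|\Theta|_2\big).$$
By density, this holds for all $\Theta\in W^{1,3/2}$.

Take $\Theta=\dot v\cdot w$. It satisfies $|\Theta|_2\lesssim|\dot v|_3\|w\|_1$ and $|\Theta|_3+|\nabla\Theta|_{3/2}\lesssim\|\dot v\|_1\|w\|_1$. Since $\rho-r=\sigma+\rho_2+\rho_3$, the last estimate and (15) give
$$\Big|\int(\rho-r)\dot v\cdot w\Big|\lesssim\delta K\|w\|_1 .$$

**Step 4: the other terms of $\mathcal R$.** By (14) and (16),
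$$\begin{aligned}
\int\rho|w|^2|\nabla v|&\le|\sqrt\rho\,w|_2\Big(\int\rho|w|^2|\nabla v|^2\Big)^{1/2}\lesssim\delta K\|w\|_1,\\
|(P(v,\chi),\beta)|&\lesssim(|v|_\infty+|v|_6^2)\|\chi\|_1|\beta|_2\lesssim\delta k|\beta|_2,\\
|(\tilde b,iw\cdot D_v\chi)|&\lesssim|\tilde b|_3|w|_6(1+|v|_3)\|\chi\|_1\lesssim\delta k\|w\|_1,\\
|(\tilde b,|w|^2\phi)|&\lesssim|\tilde b|_3|w|_2|w|_6\lesssim\delta k\|w\|_1+\hat t^{1/2}k\|w\|_1^2,\\
|(\tilde b,|w|^2\chi)|&\le|\tilde b|_2|\chi|_6|w|_6^2\lesssim\hat t^{1/4}n_1\|w\|_1^2,\\
|(\phi_t,W)|&\lesssim|\phi_t|_2(|\phi|_6+|\psi|_6)|\chi|_6^2\lesssim d_0\delta^2 .
\end{aligned}$$
Integrating in time gives $Z(t_1)\le\mathcal E(0)+C\varepsilon\delta^2$.

Fix $T_0$ so that $C\varepsilon\le1/4$. By (13), for all small $\tau$ we have $Z(0)\le\delta^2/4$, and $Z(t_1)\le\delta^2$ implies $Z(t_1)\le\delta^2/2$. Since $Z$ is continuous, $Z(T_0)\le\tau^{1/2}$.

Letting $\tau\to0$ in (14) gives $(\psi,u)=(\Psi,U)$ on $(0,T_0)$. The transport lemma then gives $\rho=\varrho$.

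**Step 5: continuation.** Let $(0,t_*)$ be the maximal interval of agreement, and suppose $t_*<T$. The energy equality holds up to $t_*$. So the weak solution, restarted at $t_*$, is a weak solution with data $(\Psi,U,\varrho)(t_*)$. The restarted strong solution is again strong. Steps 1–4 extend the agreement past $t_*$, a contradiction. ∎

## 6. Proof of Theorem 3

The mechanism is as follows. Where $|\psi|\approx\kappa\gg1$, a perturbation of $\psi$ of size $1/\kappa$ changes $|\psi|^2$ by order one. As it relaxes, it takes that amount of mass from the normal fluid while barely moving it.

Assume $\overline{B_{\ell_0}}\subset\Omega$, where balls are centred at $0$ and $\ell_0\le1$. Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. For $\ell\le\ell_0$ put
$$\Gamma_{J,\ell}(x)=\frac1J\sum_{n=1}^J\eta(2^nx/\ell).$$
This function takes values in $[0,1]$, is supported in $B_\ell$, and equals $1$ on $B_{2^{-J}\ell}$.

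Since $|\Pi_jf|_2\le\min(|f|_2,4^{-j}|Lf|_2)$, for $r\le\ell_0/2$ we have
$$2^{3j/2}|\Pi_j\eta(\cdot/r)|_2\lesssim\min\big((2^jr)^{3/2},(2^jr)^{-1/2}\big).$$
Young's inequality for sequences gives, uniformly in $\ell$,
$$\|\Gamma_{J,\ell}\|_{\mathcal B^{3/2}_q}\le CJ^{1/q-1},\qquad1\le q<\infty.\tag{17}$$
We also use $\mathcal B^{3/2}_2=D(L^{3/4})\subset W^{1,3}$.

**Proposition 8.** Let $0\le\rho_0\le M$ and $u_0=0$. There are $s_0,J,\kappa_0$ with the following property. Suppose that $\kappa\ge\kappa_0$, and that $\psi_*\in C^\infty(\bar\Omega)\cap D(L^{3/2})$ satisfies
$$\psi_*(0)=\kappa,\qquad|\psi_*|_\infty+|\nabla\psi_*|_3\le2\kappa .$$
Put $\xi_0=-\dfrac{(M+2)a}{\Lambda\kappa}\,\Gamma_{J,\ell}$. Then for all sufficiently small $\ell$, there is no weak solution on $[0,s_0\ell^2]$ with $\|\psi_0-\psi_*-\xi_0\|_1\le\ell$.

*Proof.* Constants $C$ are independent of $J,\kappa,\psi_*,\ell$. Constants $C_J$ may depend on $J$, and $C_*$ may depend on $J,\kappa,\psi_*$. None depends on $\ell$ or on the solution. We take $\kappa\ge1$.

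**Step 1: the linear profile.** Let $T=s_0\ell^2$ and $\xi=e^{-atL}\xi_0$. The semigroup is a contraction on every $\mathcal B^s_q$ and $D(L^s)$. By (17), scaling and interpolation,
$$|\xi|_\infty\le C\kappa^{-1},\qquad|\nabla\xi|_3\le C\kappa^{-1}J^{-1/2},$$
$$\ell^{-1/2}\|\xi\|_1+\ell^{1/2}|L\xi|_2+\ell|L\xi|_3\le C_J\kappa^{-1}.$$
Agmon's inequality and smoothing give $|\xi(T)|_\infty\le CT^{-3/4}|\xi_0|_2\le C\kappa^{-1}s_0^{-3/4}$. Fix $s_0$, independently of $J$, so that
$$\Lambda\kappa\,|\xi(T)/a|_\infty\le1.\tag{18}$$

**Step 2: every weak solution follows the profile.** Suppose a weak solution exists. Apply Lemma 7 with $v=0$ and $\phi=\psi_*+\xi$. Then
$$\tilde b=\tilde h=\tfrac12L\xi+h_*,\qquad e=2ah_*,\qquad h_*:=\tfrac12L\psi_*+Q(\phi)\in H^1_0,$$
with $\|h_*\|_1\le C_*$. Also $\mathcal E(0)\le C_*\ell^2$, and
$$\mathcal R=-\Lambda(L\xi,P(u,\psi))-2\Lambda(h_*,P(u,\psi))+2(\xi_t,W)-2(e,h-\tilde h).$$
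By (2), $\|\psi\|_1\le C_*$. Hence $\|h-\tilde h\|_{-1}+|W|_2\le C_*$. Since $P(u,\psi)=\beta+\tilde h-h$, the last three terms of $\mathcal R$ are bounded by $C_*(\ell^{-1/2}+|\beta|_2)$.

Put $\delta=\kappa^{-3/2}\ell^{1/2}$, and suppose $Z(t_1)\le\delta^2$ for some $t_1\le T$. On $(0,t_1)$, the function $\zeta=\psi-\psi_*=\xi+\chi$ satisfies $\|\zeta\|_1\le C_J\kappa^{-1}\ell^{1/2}$. We split the first term of $\mathcal R$ into four parts, integrating by parts in the first two:
$$\begin{aligned}
|(L\xi,iu\cdot\nabla\psi_*)|&\le|\nabla\xi|_2\|u\cdot\nabla\psi_*\|_1\le C_*|\nabla u|_2,\\
|(L\xi,|u|^2\psi_*)|&\le|\nabla\xi|_3\,|\nabla(|u|^2\psi_*)|_{3/2}\le CJ^{-1/2}|\nabla u|_2^2,\\
|(L\xi,iu\cdot\nabla\zeta)|&\le|L\xi|_3|u|_6|\nabla\zeta|_2\le C_J\kappa^{-2}\ell^{-1/2}|\nabla u|_2,\\
|(L\xi,|u|^2\zeta)|&\le|L\xi|_2|u|_6^2|\zeta|_6\le C_J\kappa^{-2}|\nabla u|_2^2 .
\end{aligned}$$
Integrating in time and using (12),
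$$Z(t_1)\le C_*\ell^{3/2}+\big(CJ^{-1/2}+C_J\kappa^{-1/2}\big)\delta^2 .$$
Choose $J$ large, then $\kappa_0$ large, and then $\ell$ small. The right side is then at most $\delta^2/2$, and $Z(0)<\delta^2$. By continuity, $Z(T)\le\delta^2$.

**Step 3: the density becomes negative.** For small $\ell$, Step 2 gives
$$\|\psi-\kappa\|_{L^2(B_\ell)}\le C_*\ell^{5/2}+C\ell|\zeta|_6\le C_J\kappa^{-1}\ell^{3/2},$$
$$\int_0^T|b-\tfrac12L\xi|_2\le C_*\ell^2+C\ell\delta\le C\kappa^{-3/2}\ell^{3/2},\qquad\int_0^T|b|_2\le C_J\kappa^{-1}\ell^{3/2}.$$
Let $S_0=\Lambda\kappa\operatorname{Re}L\xi$. Then
$$S-S_0=2\Lambda\operatorname{Re}\big((\bar\psi-\kappa)b+\kappa(b-\tfrac12L\xi)\big),$$
and therefore
$$\int_0^T\!\!\int_{B_\ell}|S-S_0|\le C_J\kappa^{-1/2}\ell^3 .$$
Since $L\xi=-\xi_t/a$,
$$\int_0^tS_0\,ds=-(M+2)\Gamma_{J,\ell}-\Lambda\kappa\operatorname{Re}(\xi(t)/a).$$
This is bounded by $C$ for all $t$. By (18), at $t=T$ it is at most $-(M+1)$ on $B_{2^{-J}\ell}$.

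Let $\vartheta=\eta(2^{J+1}x/\ell)$, which is supported in that ball, and let $y(t)=\int\rho\vartheta^2\ge0$. The flux satisfies
$$\Big|\int\rho u\cdot\nabla\vartheta^2\Big|\le2|\nabla\vartheta|_\infty|\sqrt\rho\,u|_2\,y^{1/2}\le C_J\ell^{-1}\delta\,y^{1/2}.$$
Testing the continuity equation with $\vartheta^2$ gives
$$y(t)\le\int\Big(M+\int_0^tS_0\,ds\Big)\vartheta^2+C_J\kappa^{-1/2}\ell^3+C_J\kappa^{-3/2}\ell^{3/2}\sup_{[0,T]}y^{1/2}.$$
This first implies $\sup y\le C_J\ell^3$. At $t=T$ it then gives
$$y(T)\le-\int\vartheta^2+C_J\kappa^{-1/2}\ell^3 .$$
But $\int\vartheta^2=c_J\ell^3$ with $c_J>0$. So $y(T)<0$ if $\kappa_0$ is large enough, a contradiction. ∎

*Proof of Theorem 3.* In every case $\mathcal B^{3/2}_q\subset\mathcal X\subset H^1_0$ continuously, for some $q\in(1,\infty)$. Finite linear combinations $\psi_\circ$ of eigenfunctions of $L$ are dense in $\mathcal X$. Given such a $\psi_\circ$ and $T,\varepsilon>0$, put
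$$\psi_*=\psi_\circ+(\kappa-\psi_\circ(0))\,\Gamma_{J',\ell_0}.$$
Choose $\kappa$ large, and then $J'$ large. By (17), $\psi_*$ satisfies the hypotheses of Proposition 8, and $\|\psi_*+\xi_0-\psi_\circ\|_{\mathcal X}<\varepsilon$ uniformly in $\ell$.

For small $\ell$, the proposition gives an $\mathcal X$-neighbourhood of $\psi_*+\xi_0$ in which no datum has a weak solution on $[0,T]$. So the data that have a weak solution on $[0,T]$ form a nowhere dense set. Taking the union over $T=1/n$ proves part 1. Taking $\psi_\circ=0$ proves part 2. ∎

## 7. The periodic problem

Consider (1) on $\mathbb T^3$, with a drag term $\alpha\rho u$, $\alpha\ge0$, on the left of the momentum equation. Add $\alpha|\sqrt\rho\,u|_2^2$ to the dissipation in (2). Replace $H_0^1$ by $H^1$, and both $L$ and $A$ by $1-\Delta$.

**Corollary 9.** The local part of Theorem 1, and Theorem 2, hold in this setting. In particular, for the cubic nonlinearity, the global solutions of [JJK2] are unique among weak solutions.

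*Proof.* Take $T\le1$. Section 2 is unchanged. In (11), add $a\phi$ to $N$ and $\nu v-\alpha\rho v$ to $G-\rho g$. By (4) and the identity
$$(\rho v)_t=\rho v_t+Sv+\rho g-\partial_j(\rho v_jv),$$
these terms add at most $C_RT^{1/2}$ to the forcing norms. So Section 3 applies for small $T$.

In Lemma 7, the drag adds the dissipation $\alpha|\sqrt\rho\,w|_2^2$ and replaces $\dot v$ by $\dot v+\alpha v$. The latter obeys the same bounds as $\dot v$ in Section 5. It remains to obtain (14) without Poincaré's inequality.

First, $\int S=\Lambda|D_u\psi|_2^2+2\Lambda\mu|\psi|_4^4\ge0$, so $\int\rho\ge\int\rho_0>0$. Since $\rho\in L^\infty L^2$, this gives $\|w\|_1\lesssim|\nabla w|_2+|\sqrt\rho\,w|_2$.

Second, the equations give $|\frac d{dt}\int\chi|\lesssim|\beta|_2+\|\chi\|_1$, and $\|\chi(0)\|_1\lesssim\delta$. Gronwall's lemma yields $|\int\chi|\lesssim\delta$. Thus (14) holds, and Section 5 applies.

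Finally, a solution from [JJK2] is continuous in $H^2\times H^1$, has density bounded above and below, and satisfies the energy equality. Its value at every time is therefore an admissible datum for local existence. Step 5 of Section 5 gives uniqueness for all time. ∎

## 8. The extra boundary conditions are overdetermined

**Proposition 10.** If a weak solution in $\Omega$ has $u,\psi\in L^\infty L^\infty$ and $\psi\in L^2H^2_0$, then $\psi\equiv0$.

The solution class stated in [JT1] satisfies these hypotheses.

*Proof.* We use a standard Carleman commutator computation; compare [EKPV]. Extend $\psi$ by zero. It then lies in $L^2H^2(\mathbb R^3)\cap H^1(0,T;L^2(\mathbb R^3))$ and satisfies
$$|\psi_t-a\Delta\psi|\le C(|\psi|+|\nabla\psi|).$$
Translate so that $|x|\ge1$ near $\bar\Omega$. Fix $t_0\in(0,T)$ and put $\Phi=\lambda|x|^2-\lambda^2(t-t_0)^2$. Then
$$\mathcal M:=e^\Phi(\partial_t-a\Delta)e^{-\Phi}=\partial_t-\Phi_t-a(\mathcal M_1+\mathcal M_2).$$
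Here $\mathcal M_1=\Delta+4\lambda^2|x|^2$ is symmetric and $\mathcal M_2=-4\lambda x\cdot\nabla-6\lambda$ is skew. The commutator of the symmetric and skew parts of $\mathcal M$ is
$$\Phi_{tt}+|a|^2(\mathcal M_1\mathcal M_2-\mathcal M_2\mathcal M_1)=-2\lambda^2+|a|^2\big(-8\lambda\Delta+32\lambda^3|x|^2\big).$$
Hence, for large $\lambda$ and smooth $f$ compactly supported in $(0,T)\times\{|x|\ge1\}$,
$$\iint|\mathcal Mf|^2\ge c\iint\big(\lambda|\nabla f|^2+\lambda^3|f|^2\big).$$
By mollification this applies to $f=e^\Phi\varsigma(t)\psi$, where $\varsigma\in C_c^\infty(0,T)$ equals $1$ near $t_0$. For this $f$,
$$|\mathcal Mf|\le C(|\nabla f|+\lambda|f|)+e^\Phi|\varsigma'\psi|.$$
Absorbing the first terms gives $\iint|f|^2\le Ce^{C\lambda-c\lambda^2}$. If $\psi(t_0)\ne0$, continuity in $L^2$ gives $\iint|f|^2\ge c/\lambda$. These bounds contradict each other for large $\lambda$. ∎
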